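\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Unknotting number and genus: a short proof]
{A short proof of the genus bound for the unknotting number of 3-braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.-K.~Lee and S.-J.~Lee proved that the unknotting number of a 3-braid knot
is at most its genus, and listed the families in which equality can occur.
We give short proofs of both results.
Like the original proofs, they start from Bennequin's theorem on
minimal genus surfaces.
Garside normal forms, summit sets and the description of shortest words
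are replaced by three moves on words in two generators,
and the case analysis for equality is replaced by two linear inequalities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

For a knot $K$ in $S^3$, write $u(K)$ for its \emph{unknotting number},
the least number of crossing changes that make $K$ trivial.
Write $g(K)$ for its \emph{genus} and $g^*(K)$ for its smooth \emph{4-genus}.
The bounds $g^*(K)\le u(K)$ and $g^*(K)\le g(K)$ are classical,
while either of $u(K)$ and $g(K)$ can exceed the other.

A \emph{3-braid knot} is a knot obtained by closing a braid on three strands.
The purpose of this note is to simplify the proofs of two theorems of
E.-K.~Lee and S.-J.~Lee about these knots. The first is an inequality.

\begin{theorem}[{\cite[Theorem 1.1]{LL13}}]\label{thm:main}
Every 3-braid knot $K$ satisfies
$$g^*(K)\le u(K)\le g(K).$$
\end{theorem}

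Three strands cannot be replaced by four:
as noted in~\cite{LL13}, the 4-braid knot $7_4$ has genus 1
and unknotting number 2.

The closure of a product of band generators (see \S\ref{sec:B3}), with no inverses,
is called \emph{strongly quasipositive}.
Rudolph~\cite{Rud93} showed that the genus and the 4-genus of such a knot agree,
so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}[{\cite[Corollary 1.2]{LL13}}]
The invariants $g^*$, $u$ and $g$ coincide on strongly quasipositive 3-braid knots.
\end{corollary}

The second theorem restricts the other knots that can attain the bound.

\begin{theorem}[{\cite[Theorem 1.3]{LL13}}]\label{thm:equal}
A 3-braid knot $K$ with $u(K)=g(K)$ is the closure of one of the following 3-braids:
\begin{enumerate}
\item[(i)] a word in band generators whose letters all have the same sign,
so that $K$ or its mirror image is strongly quasipositive;
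\item[(ii)] $(\sigma_1^{-1}\sigma_2)^2$, which gives the figure-eight knot;
\item[(iii)] $\sigma_1^l\sigma_2^{\pm1}$ with $l$ odd, which gives a 2-braid knot;
\item[(iv)] $\sigma_1^l\sigma_2^m$ with $l$ and $m$ odd,
which gives a connected sum of two 2-braid knots.
\end{enumerate}
\end{theorem}

Lee and Lee asked whether $u=g$ holds throughout family (iv).
It does not: Brittenham and Hermiller~\cite{BH25} unknotted the closure of
$\sigma_1^7\sigma_2^{-7}$, which has genus 6, with five crossing changes.
In a related direction, Baader, Lewark, Misev and Tru\"ol~\cite{BLMT24}
used Xu's normal form to determine the 3-braid knots whose topological 4-genus
equals their genus.

\medskip
The only earlier proofs of Theorems~\ref{thm:main} and~\ref{thm:equal}
that we know are those in~\cite{LL13}.
They locate particular subwords in words that are shortest in their conjugacy class.
This is done with the Garside normal form, right complements,
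summit elements of minimal syllable length, and the results of
Xu~\cite{Xu92} and Ko and Lee~\cite{KL99} on summit elements and shortest words.
The equality theorem then needs a further structure result
\cite[Corollary 3.4]{LL13} and four cases, the last with three subcases.
None of this is used below.
Beyond elementary facts, we quote only Bennequin's theorem (Theorem~\ref{thm:ben}),
which is also the starting point of~\cite{LL13} and does not concern crossing changes.

Several of our ingredients come from earlier work.
From~\cite{LL13} we take the deletion of squares,
the use of the induced permutation to find even exponents,
and the saving gained by deleting $a_2^{2k}$ from $a_1a_2^{2k}a_1^{-1}$;
see Lemmas 3.2, 4.1 and 4.2 and Proposition 3.5 there.
Induction on word length is familiar from the unknotting of
positive braids~\cite{Rud83}.
The identities of \S\ref{sec:B3} belong to Xu's calculus~\cite{Xu92},
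and the words of \S\ref{sec:equal} have the shape of Murasugi's
normal form~\cite{Mur74}. We derive what we need of both directly.

\medskip
Here is the idea of the proofs.
We write braids in the letters $a=\sigma_1$ and $\delta^{\pm1}$,
where $\delta=\sigma_2\sigma_1$.
Such a word records how many bands are positive and how many are negative,
but not which ones, so there is no need to arrange the signs.
We bound $u(K)$ in terms of these two numbers for \emph{every} band word,
shortest or not, so there is also no need to verify minimality.
This gives Theorem~\ref{thm:main}.
When the bound is attained, the braid is conjugate to a power of the full twist times
a word in $\sigma_1$ and $\sigma_2^{-1}$.
A shortest odd run of $\sigma_1$ then bounds the number of positive bands,
a shortest odd run of $\sigma_2^{-1}$ bounds the number of negative bands,
and these two inequalities give Theorem~\ref{thm:equal}.

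\section{The 3-braid group $B_3$}\label{sec:B3}

In $B_3=\langle\,\sigma_1,\sigma_2\mid
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\,\rangle$, put
$a=\sigma_1$ and $\delta=\sigma_2\sigma_1$.
The full twist $\delta^3$ is central and induces the trivial permutation.
The definitions and the braid relation give
\begin{equation}\label{eq:rel}
a\delta^{-1}=\sigma_2^{-1}\qquad\text{and}\qquad a\delta a=\delta^2 .
\end{equation}
The \emph{band generators} are the conjugates $a_i=\delta^{1-i}a\delta^{i-1}$,
indexed modulo 3. Explicitly, $a_1=\sigma_1$, $a_2=\sigma_2$ and
$a_3=\sigma_2\sigma_1\sigma_2^{-1}$. They satisfy
\begin{equation}\label{eq:band}
a_i\delta=\delta a_{i+1}\qquad\text{and}\qquad a_i\delta^{-1}=a_{i+1}^{-1}.
\end{equation}

A braid or word \emph{represents} its closure.
The closure is a knot exactly when the induced permutation is a 3-cycle.
Conjugation preserves the closure. Inversion mirrors it and reverses its
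orientation, and therefore preserves the unknotting number.

A \emph{band word} is a word in the positive letters $a_i$ and the negative
letters $a_i^{-1}$.
The closure of a band word of length $n$ bounds a Seifert surface made of
three disks and $n$ half-twisted bands.
If the closure is a knot, this surface has genus $n/2-1$.
Bennequin proved that a surface of this kind realizes the genus.

\begin{theorem}[Bennequin~\cite{Ben83}; see also~\cite{BM91}]\label{thm:ben}
Every 3-braid knot $K$ is represented by a band word of length $2g(K)+2$.
\end{theorem}

\begin{definition}[$\delta$-word and type]
A \emph{$\delta$-word} is a word in the letters $a$, $\delta$ and $\delta^{-1}$;
the letter $a^{-1}$ is not allowed.
Its \emph{type} is the pair of integers obtained by adding
$(1,0)$ for each $a$ and $\pm(1,-1)$ for each $\delta^{\pm1}$.
Thus a $\delta$-word has type $(p,q)$ when it contains $p+q$ letters $a$
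and its exponent sum in $\delta$ is $-q$.
\end{definition}

\begin{lemma}\label{lem:type}
Let $p,q\ge0$. A braid can be written as a $\delta$-word of type $(p,q)$
if and only if it can be written as a band word with $p$ positive and
$q$ negative letters.
In that case its inverse can be written as a $\delta$-word of type $(q,p)$.
\end{lemma}

\begin{proof}
In a band word, replace each $a_i$ by $\delta^{1-i}a\delta^{i-1}$, of type $(1,0)$,
and each $a_{i+1}^{-1}$ by $\delta^{1-i}a\delta^{i-2}$, of type $(0,1)$.
Conversely, by~\eqref{eq:band}, moving $\delta^{\pm1}$ past a band generator
changes only its index.
So a $\delta$-word of type $(p,q)$ can be rewritten as a product of
$p$ factors of the form $a_i$ and $q$ factors of the form
$a_i\delta^{-1}=a_{i+1}^{-1}$.
The last assertion follows by inverting the band word.
\end{proof}

We use three moves on $\delta$-words.
\begin{center}
\renewcommand{\arraystretch}{1.3}
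\begin{tabular}{clcc}\hline
 & Move & Crossing changes & $(p,q)$ becomes\\\hline
(M1) & replace $a$ by $\delta^{-2}a\delta$ & 1 & $(p-1,q+1)$\\
(M2) & delete $a^2$ & 1 & $(p-2,q)$\\
(M3) & replace $a\delta^ea$ by $\delta^{e+1}$, where $e\equiv1\bmod 3$
     & 0 & $(p-1,q-1)$\\\hline
\end{tabular}
\end{center}
Indeed, each letter $a$ is a single crossing, and
$\delta^{-2}a\delta=a^{-1}$ by~\eqref{eq:rel}, so (M1) changes that crossing.
Move (M2) changes $aa$ to $aa^{-1}$.
Move (M3) preserves the braid, because $a\delta a=\delta^2$ and $\delta^3$ is central.
In particular, all three moves take knots to knots.

\begin{definition}[standard word]
Put
$$x=a,\qquad y=a\delta^{-1},\qquad z=a\delta .$$
A \emph{standard word} is a $\delta$-word $\delta^{3k}w$,
where $k\in\mathbb Z$ and $w$ is a word in $x,y,z$ with no inverses.
As braids, $x=\sigma_1$ and $y=\sigma_2^{-1}$.
\end{definition}

A $\delta$-word with $n\ge1$ letters $a$ can be made standard without changing
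its type or its closure: permute it cyclically into the form
$a\delta^{e_1}\cdots a\delta^{e_n}$, and move powers of $\delta^3$ to the front
until each $e_j$ lies in $\{0,-1,1\}$.
The resulting $w$ has length $n$ in $x,y,z$.
Since $\delta^3$ is central, we may also permute $w$ cyclically,
and we do so freely.
Each of $x,y,z$ begins with $a$. Hence, for $n\ge2$,
\begin{equation}\label{eq:apply}
\text{(M2) applies if $w$ contains $x$,\qquad and (M3) applies if $w$ contains $z$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proposition}\label{prop:bound}
If a knot $K$ is represented by a $\delta$-word of type $(p,q)$ with $p,q\ge0$, then
$$2u(K)\le p+q-2 .$$
\end{proposition}

\begin{proof}
We argue by induction on the number $n=p+q$ of letters $a$.
The word and $\delta$ both induce 3-cycles, while $a$ induces a transposition,
so $n$ is even.
Also $n\ne0$, because a word of type $(0,0)$ is the trivial braid.
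If $n=2$, then $K$ is represented by a band word of length 2 by Lemma~\ref{lem:type},
so $K$ bounds a disk and $u(K)=0$.

Let $n\ge4$. By Lemma~\ref{lem:type}, we may invert the braid if necessary
and assume $p\ge q$, so that $p\ge2$.
Take the word to be standard, say $\delta^{3k}w$.
Since no power of $y$ induces a 3-cycle, $w$ contains $x$ or $z$,
and we use~\eqref{eq:apply}.
If $w$ contains $x$, apply (M2).
Otherwise apply (M3), and then apply (M1) to one of the $n-2$ remaining letters $a$.
Either way, one crossing change produces a knot $L$ represented by
a word of type $(p-2,q)$. By induction,
$$2u(K)\le 2+2u(L)\le 2+(n-4)=n-2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ben} and Lemma~\ref{lem:type}, $K$ is represented by a
$\delta$-word of type $(p,q)$ with $p,q\ge0$ and $p+q=2g(K)+2$.
Proposition~\ref{prop:bound} gives $u(K)\le g(K)$.
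The remaining inequality $g^*(K)\le u(K)$ is the classical one.
\end{proof}

\begin{example}
The band word $(a_2a_1)^2$ represents a trefoil and gives the standard word
$zyzy$, of type $(4,0)$.
Move (M3) turns it into $\delta a\delta a\delta^{-1}$, of type $(3,-1)$.
Applying (M1) to the first $a$ gives
$\delta^{-1}a\delta^2a\delta^{-1}=a_2a_3$, of type $(2,0)$,
which represents the unknot.
The negative entry in the intermediate type is harmless,
since the induction hypothesis is applied only after both moves.
\end{example}

\section{Proof of Theorem~\ref{thm:equal}}\label{sec:equal}

Let $w$ be a word in $x$ and $y$, read cyclically.
An \emph{$x$-run} of $w$ is a maximal block of consecutive letters $x$,
and \emph{$y$-runs} are defined in the same way.

\begin{lemma}\label{lem:run}
Let a knot $K$ be represented by a standard word $\delta^{3k}w$ of type $(p,q)$,
where $p,q\ge1$ and $w$ does not contain $z$.
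Suppose that $2u(K)=p+q-2$.
If $w$ has an $x$-run of odd length $r$ and a $y$-run of odd length $s$, then
$$p\le r+1\qquad\text{and}\qquad q\le s+1 .$$
\end{lemma}

\begin{proof}
Suppose that $p\ge r+2$. Then $w$ has length $p+q\ge r+3$,
so we may assume that it begins with $yx^ry$ followed by another letter.
As a $\delta$-word, it begins with
$$a\,\delta^{-1}a^{r+1}\delta^{-1}a .$$
Delete $a^{r+1}$ by $(r+1)/2$ moves (M2), and apply (M3) to the resulting
$a\delta^{-2}a$.
The whole word now has type $(p-r-2,\,q-1)$, and both entries are nonnegative.
Proposition~\ref{prop:bound} gives
$$2u(K)\le (r+1)+(p-r-2)+(q-1)-2=p+q-4,$$
a contradiction. Hence $p\le r+1$.

Conjugation by $\sigma_1\sigma_2\sigma_1$ exchanges $\sigma_1$ and $\sigma_2$,
so it sends $x^{-1}$ to $y$ and $y^{-1}$ to $x$.
Thus $(\delta^{3k}w)^{-1}$ is conjugate to $\delta^{-3k}w'$,
where $w'$ is $w$ read backwards with $x$ and $y$ exchanged.
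As $x$, $y$ and $\delta^3$ have types $(1,0)$, $(0,1)$ and $(3,-3)$,
the word $\delta^{-3k}w'$ has type $(q,p)$.
It has an $x$-run of length $s$, and its closure has unknotting number $u(K)$.
The first part, applied to this word, gives $q\le s+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
By Theorem~\ref{thm:ben}, $K$ is represented by a band word with $p$ positive
and $q$ negative letters, where
$$p+q-2=2g(K)=2u(K).$$
If $p=0$ or $q=0$, then (i) holds. Assume $p,q\ge1$, and represent $K$ by
a standard word $\delta^{3k}w$ of type $(p,q)$.
The letter $z$ does not occur in $w$: otherwise (M3) would give a word of type
$(p-1,q-1)$ for $K$, and Proposition~\ref{prop:bound} would give $2u(K)\le p+q-4$.

Some $x$-run has odd length.
If not, $w$ would be cyclically a product of factors $x^2$ and $y$,
and $\delta^{3k}w$ would induce a power of a transposition.
Likewise, some $y$-run has odd length.
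Let $r$ and $s$ be the smallest odd lengths of an $x$-run and of a $y$-run,
and let $X$ and $Y$ be the numbers of letters $x$ and $y$ in $w$.
Then $(p,q)=(X+3k,\,Y-3k)$, so Lemma~\ref{lem:run} reads
$$(X-r)+3k\le1\qquad\text{and}\qquad (Y-s)-3k\le1 .$$
Since $X\ge r$ and $Y\ge s$, it follows that
$$k=0,\qquad X\le r+1,\qquad Y\le s+1 .$$

The cyclic word $w$ has equally many $x$-runs and $y$-runs.
If it has one of each, then $K$ is represented by
$x^ry^s=\sigma_1^r\sigma_2^{-s}$.
This is family (iv), of which (iii) is a special case.

Otherwise there is an $x$-run besides the chosen one of length $r$.
It has length 1, since $X\le r+1$.
The minimality of $r$ forces $r=1$, so $X=2$. In the same way $Y=2$.
Hence $K$ is represented by $xyxy=(\sigma_1\sigma_2^{-1})^2$,
which is conjugate to $(\sigma_1^{-1}\sigma_2)^2$, and (ii) holds.
\end{proof}

\end{document}
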